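\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[A short proof for SDEs with distributional drift]
{A short proof of well-posedness for multidimensional SDEs with
distributional drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flandoli, Issoglio and Russo proved that a Brownian stochastic differential
equation whose time-dependent drift lies in suitable Sobolev spaces of order
$-\beta>-\frac12$ has a virtual solution, which is unique in law and is the
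limit of classical solutions. We give a short proof of this theorem.
Paraproducts and the Stroock--Varadhan theorem are replaced by two
computations with Gaussian kernels, and existence comes out of the proof of
convergence.
\end{abstract}

\maketitle

\bigskip
{\it AMS-classification}: 60H10; 35K10; 46E35.

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and let $b(t,\cdot)$,
$t\in[0,T]$, be vector fields on $\R^d$ whose components are tempered
distributions. The equation
\begin{equation}\label{SDE}
\dd X_t=b(t,X_t)\,\dd t+\dd W_t,\qquad X_0=x_0\in\R^d,
\end{equation}
is only formal, since $b(t,\cdot)$ has no value at the point $X_t$. Following
an idea of Zvonkin \cite{Z}, one attaches to it the backward Kolmogorov
equation
\begin{equation}\label{PDE}
\partial_tu+\tfrac12\Delta u+b\cdot\nabla u-(\lambda+1)u=-b,\qquad u(T)=0,
\end{equation}
where $\lambda>0$ is a parameter. If $b$ is smooth, It\^o's formula gives an
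equation for $X_t+u(t,X_t)$ in which $b$ no longer appears. Flandoli, Issoglio
and Russo \cite{FIR} took that equation as the definition of a \emph{virtual
solution} of \eqref{SDE}. Under the hypothesis
\begin{equation}\label{FIRhyp}
b\in L^\infty\big([0,T];H^{-\beta}_{\tilde q}\cap H^{-\beta}_q\big),\qquad
0<\beta<\frac12,\qquad \tilde q:=\frac d{1-\beta}<q<\frac d\beta,
\end{equation}
they proved that \eqref{PDE} is well posed and that, for large $\lambda$, a
virtual solution exists, is unique in law, and is the limit of the solutions
with regularized drift \cite[Theorems 14, 19, 28 and Proposition 29]{FIR}.
Our purpose is to give a simpler proof of these results.

Distributional drifts had been treated earlier in dimension one, see for
instance \cite{BC1,FRW}, and in higher dimension for measures of Kato class
\cite{BC2}. After \cite{FIR}, Zhang and Zhao \cite{ZZ} and Hao and Zhang
\cite{HZ} enlarged the class of drifts and gave a meaning to
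$\int_0^tb(s,X_s)\,\dd s$ by means of Krylov estimates, while Issoglio and
Russo \cite{IR} studied the martingale problem in the H\"older--Besov scale.
All these papers use the Zvonkin transformation and rest on two pieces of
theory. The first is a multiplication theorem for $b\cdot\nabla u$, obtained
from paraproducts \cite{RS} or, in \cite{ZZ}, from a fractional Leibniz rule
and duality. The second is the theory of non-degenerate diffusions, applied to
the transformed equation. In \cite{FIR} this is the theorem of Stroock and
Varadhan \cite{SV}, whose proof uses parabolic singular integrals and
localization.

There are also approaches without the transformation. They concern other
notions of solution and do not cover the whole range \eqref{FIRhyp}. The
condition of Chaudru de Raynal and Menozzi \cite{CM} reads $2\beta+d/q<1$
here. Butkovsky and Mytnik \cite{BM} and Menozzi and Pagliarani \cite{MP}
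treat drifts of H\"older--Besov regularity greater than $-\frac12$, whereas
\eqref{FIRhyp} only gives the regularity $-\beta-d/q$, which may be close to
$-1$.

We keep the transformation, which is part of the statement, and use neither
of the two pieces of theory. The proof has three ingredients.

The product $b\cdot\nabla u$ is controlled by applying H\"older's inequality
to the covariance identity for the heat semigroup,
\begin{equation}\label{cov}
P_t(fg)=P_tf\,P_tg+\int_0^tP_{t-\tau}\big(\nabla P_\tau f\cdot\nabla P_\tau
g\big)\,\dd\tau .
\end{equation}
This loses an arbitrarily small amount of regularity, which does no harm
because the inequalities in \eqref{FIRhyp} are strict. The identity is
classical \cite{BGL}. Isett and Oh \cite{IO} used it in a similar way for the
commutator estimate in Onsager's conjecture, and the underlying carr\'e du
champ formula is used for the semigroup paraproducts of \cite{BB,BF}.

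Uniqueness follows from one application of It\^o's formula to a Gaussian
kernel frozen at its end point. This is the method of Bass and Perkins
\cite{BP}, see also Menozzi \cite{M}, which we run in total variation. It is
available because $\nabla u$ is H\"older continuous in space.

Existence and convergence are obtained together, by passing to the limit in
Riemann sums as in Skorokhod's construction of weak solutions \cite{Sk}. Only
the limiting transformation has to be inverted. We need no martingale problem,
no almost sure representation and no H\"older regularity of $u$ in time.

None of these devices is new, and we do not claim a new class of drifts. The
contribution is that they give the whole theorem in a few pages, starting from
heat semigroup bounds, Morrey's inequality and basic stochastic calculus.

Section \ref{sPDE} solves equation \eqref{PDE}. Section \ref{sSDE} recalls the
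notion of virtual solution, proves uniqueness, and ends with the main result,
Theorem \ref{main}.

\section{The Kolmogorov equation}\label{sPDE}

\subsection{Setting and preliminaries}
Let $P_t=e^{t\Delta/2}$ and $A=I-\frac12\Delta$. The Bessel potential space
$H^s_p=A^{-s/2}L^p(\R^d)$ has the norm $\|f\|_s=\|A^{s/2}f\|_{L^p}$. Spaces of
vector fields are understood componentwise, $\nabla u$ is the Jacobian matrix,
and $b\cdot\nabla u=\sum_ib_i\partial_iu$. The constant $C$ may change from
line to line. The following hypothesis is in force throughout.

\begin{assumption}\label{ass}
The exponents $\beta,\delta>0$ and $p,r\in(1,\infty)$ satisfy
\[
\max\Big(\beta,\frac dp\Big)<\delta<1-\beta-\frac2r,
\]
and the drift $b$ belongs to $\cB:=L^r([0,T];H^{-\beta}_p)$.
\end{assumption}

\begin{remark}\label{covers}
In \cite{FIR} the drift satisfies \eqref{FIRhyp}, and $(\delta,p)$ is any pair
with $\beta<\delta<1-\beta$ and $d/\delta<p<q$. Then $\tilde q<p<q$, so that
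$L^{\tilde q}\cap L^q\subset L^p$ and the space in \eqref{FIRhyp} embeds
continuously in $\cB$. Thus Assumption \ref{ass} holds for each such pair when
$r$ is large. We take $r$ finite so that $C_c^\infty((0,T)\times\R^d)$ is dense
in $\cB$.
\end{remark}

We use the following textbook facts, see \cite[Section 2.6]{Pa} and
\cite[Sections 2.3 and 2.8.1]{Tr}. The spaces $H^s_p$ decrease as $s$
increases, $C_c^\infty$ is dense in each of them, and $P_t$ is a strongly
continuous contraction semigroup on each of them. For $0<t\le\max(T,1)$,
\begin{align}
\|P_tf\|_{s'}&\le Ct^{-(s'-s)/2}\|f\|_s, && s\le s',\label{smooth}\\
\|P_tf\|_{L^\ell}&\le Ct^{-\frac d2(\frac1m-\frac1\ell)}\|f\|_{L^m},
&& 1\le m\le\ell\le\infty.\label{young}
\end{align}
Negative powers of $A$ are given by
\begin{equation}\label{power}
A^{-s/2}=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}e^{-t}P_t\,\dd t,\qquad s>0.
\end{equation}
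Finally, with $\alpha:=\delta-d/p\in(0,1)$ and $C^\alpha$ the space of bounded
$\alpha$-H\"older functions,
\begin{equation}\label{morrey}
\|\nabla f\|_{s-1}\le C\|f\|_s,\qquad \|f\|_{C^\alpha}\le C\|f\|_\delta .
\end{equation}

As in \cite{FIR}, the product of two distributions is
$fg=\lim_jS^jf\,S^jg$ whenever this limit exists in $\mathcal S'$. Here $S^j$
is convolution with $2^{jd}\chi(2^j\cdot)$, where $\chi$ is a fixed Schwartz
function of integral one whose Fourier transform is a smooth cut-off.

\begin{lemma}\label{product}
Let $\gamma>\beta$. For $f\in H^{-\beta}_p$ and $g\in H^\delta_p$ the product
$fg$ exists, and
\begin{equation}\label{prodest}
\|fg\|_{-\gamma}\le C\|f\|_{-\beta}\|g\|_\delta .
\end{equation}
If $f$ is also a bounded function, then $fg$ is the ordinary product.
\end{lemma}

\begin{proof}
\textbf{Step 1} (smooth factors). Let $f,g\in\bigcap_sH^s_p$, with
$\|f\|_{-\beta}=\|g\|_\delta=1$. By the Leibniz rule, the derivative of
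$\tau\mapsto P_{t-\tau}(P_\tau f\,P_\tau g)$ is
$-P_{t-\tau}(\nabla P_\tau f\cdot\nabla P_\tau g)$. Integrating over $[0,t]$
gives \eqref{cov}.

Let $0<\tau<t\le1$ and $\ell=\max(p,d/\beta)$, so that
$d/\ell=\min(\beta,d/p)$. By \eqref{smooth}, \eqref{young} and \eqref{morrey},
\[
\|\nabla P_\tau f\|_{L^p}\le C\tau^{-(1+\beta)/2},\qquad
\|\nabla P_\tau g\|_{L^\ell}\le C\tau^{-(1-\delta+d/p-d/\ell)/2}.
\]
Define $m$ by $\frac1m=\frac1p+\frac1\ell$, and note that
$\frac1m<\delta+\beta<1$. H\"older's inequality gives
\[
\|\nabla P_\tau f\cdot\nabla P_\tau g\|_{L^m}\le C\tau^{\theta/2-1},\qquad
\theta:=\delta-\max(\beta,d/p)>0 .
\]
The norm of $P_{t-\tau}:L^m\to L^p$ is at most
$C(t-\tau)^{-d/(2\ell)}\le C(t-\tau)^{-\beta/2}$. Moreover
$\|P_tf\|_{L^p}\le Ct^{-\beta/2}$ and $\|P_tg\|_{L^\infty}\le C$. Hence
\eqref{cov} yields
\[
\|P_t(fg)\|_{L^p}\le Ct^{-\beta/2}
+C\int_0^t(t-\tau)^{-\beta/2}\tau^{\theta/2-1}\,\dd\tau\le Ct^{-\beta/2}.
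\]
For $t\ge1$ the left-hand side is at most its value at $t=1$. Since
$\gamma>\beta$, formula \eqref{power} with $s=\gamma$ now gives
\eqref{prodest}.

\textbf{Step 2} (general factors). The functions $S^jf$ and $S^jg$ belong to
$\bigcap_sH^s_p$, and they converge to $f$ in $H^{-\beta}_p$ and to $g$ in
$H^\delta_p$. By Step 1 and bilinearity, $S^jf\,S^jg$ is a Cauchy sequence in
$H^{-\gamma}_p$ and its limit satisfies \eqref{prodest}. If $f$ is bounded,
then $S^jf\to f$ weakly-$*$ in $L^\infty$ and $S^jg\to g$ uniformly, so the
limit is the ordinary product.
\end{proof}

\subsection{Existence and uniqueness}
Fix $\gamma>\beta$ such that $\eta:=\frac12(1-\gamma-\delta-\frac2r)>0$, and
put $\cU=C([0,T];H^{1+\delta}_p)$. For $\mu\ge0$ and
$h\in L^r([0,T];H^{-\gamma}_p)$ let
\[
G_\mu h(t)=\int_t^Te^{-\mu(s-t)}P_{s-t}h(s)\,\dd s .
\]
The norm of $P_\tau:H^{-\gamma}_p\to H^{1+\delta}_p$ is at most
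$C\tau^{-(1+\delta+\gamma)/2}$, so H\"older's inequality in time gives
\begin{equation}\label{green}
\sup_{t\le T}\|G_\mu h(t)\|_{1+\delta}\le
C(1+\mu)^{-\eta}\|h\|_{L^r([0,T];H^{-\gamma}_p)} .
\end{equation}
Clearly $G_\mu h\in\cU$ when $h\in C_c^\infty((0,T)\times\R^d)$, and by density
this holds for all $h$. Fubini's theorem gives
$G_\nu-G_\mu=(\mu-\nu)G_\nu G_\mu$. Therefore, for $v\in\cU$ and $\mu,\nu\ge0$,
\begin{equation}\label{shift}
v=G_\mu h\quad\Longleftrightarrow\quad v=G_\nu\big(h+(\nu-\mu)v\big).
\end{equation}
Indeed, the implication from left to right is immediate, and the converse is
the same implication with $\mu$ and $\nu$ exchanged.

\begin{definition}[{\cite[Definition 8]{FIR}}]
A \emph{mild solution} of \eqref{PDE} is a function $u\in\cU$ such that
$u=G_1(b\cdot\nabla u+b-\lambda u)$.
\end{definition}

From now on $\mu=\lambda+1$. By \eqref{shift}, the mild equation is equivalent
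to
\begin{equation}\label{mild}
u=G_\mu(b\cdot\nabla u+b).
\end{equation}

\begin{theorem}\label{thmPDE}
For every $\lambda>0$, equation \eqref{PDE} has a unique mild solution $u$.
Moreover:
\begin{itemize}
\item[(i)] $u$ does not depend on the choice of exponents in Assumption
\ref{ass};
\item[(ii)] the map $b\mapsto u$ is continuous from $\cB$ to $\cU$;
\item[(iii)] $\|u\|_{\cU}\to0$ as $\lambda\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\rho\ge0$ give $\cU$ the equivalent norm
$\sup_te^{\rho t}\|v(t)\|_{1+\delta}$. We have
$e^{\rho t}G_\mu h(t)=G_{\mu+\rho}(e^{\rho\,\cdot}h)(t)$. By \eqref{green} and
Lemma \ref{product}, the linear operator $J_bv=G_\mu(b\cdot\nabla v)$ on $\cU$
therefore has norm at most $C(\mu+\rho)^{-\eta}\|b\|_{\cB}$. This is at most
$\frac12$ for large $\rho$, so \eqref{mild} has the unique solution
\[
u=(I-J_b)^{-1}G_\mu b=\sum_{k\ge0}J_b^kG_\mu b .
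\]
The terms of this series are distributions whose definition does not involve
the exponents, which proves (i). The maps $b\mapsto J_b$ and
$b\mapsto G_\mu b$ are linear and bounded, and inversion of operators is
continuous, which proves (ii). For large $\lambda$ we may take $\rho=0$, and
then $\|u\|_{\cU}\le C\mu^{-\eta}\|b\|_{\cB}$, which proves (iii).
\end{proof}

\subsection{The Zvonkin transformation}
By \eqref{morrey}, the functions $u$ and $\nabla u$ are bounded, jointly
continuous, and $\alpha$-H\"older in space uniformly in time. Convergence in
$\cU$ implies uniform convergence of both. Set
\[
\varphi(t,x)=x+u(t,x),\qquad \sigma=\nabla\varphi=\mathrm I_d+\nabla u .
\]
We call $\lambda$ \emph{admissible} if there is $\kappa<\infty$ such that each
$\varphi(t,\cdot)$ is a bijection of $\R^d$ with a $\kappa$-Lipschitz inverse
$\psi(t,\cdot)$. The values of $\lambda$ used in \cite{FIR} are admissible with
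$\kappa=2$.

\begin{lemma}\label{inverse}
If the operator norm of $\nabla u$ is everywhere at most $\frac12$, then
$\lambda$ is admissible. In particular all large $\lambda$ are admissible. For
admissible $\lambda$, the map $\psi$ is jointly continuous and
$\sigma\sigma^{T}\ge\kappa^{-2}\mathrm I_d$.
\end{lemma}

\begin{proof}
If $|\nabla u|\le\frac12$, then $x\mapsto y-u(t,x)$ is a contraction for every
$y$, so $\varphi(t,\cdot)$ is bijective. Also
$|\varphi(t,x)-\varphi(t,x')|\ge\frac12|x-x'|$. Theorem \ref{thmPDE} (iii)
gives the second assertion.

Let $\lambda$ be admissible. Differentiating
$|\varphi(t,x)-\varphi(t,x')|\ge\kappa^{-1}|x-x'|$ shows that the singular
values of $\sigma$ are at least $\kappa^{-1}$. With $x=\psi(s,y)$ we have
\[
|\psi(t,y)-\psi(s,y)|=|\psi(t,\varphi(s,x))-\psi(t,\varphi(t,x))|
\le\kappa\|u(t)-u(s)\|_{L^\infty},
\]
and joint continuity follows.
\end{proof}

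\section{Virtual solutions}\label{sSDE}

\subsection{Definition and motivation}

\begin{definition}[{\cite[Definition 25]{FIR}}]
A \emph{virtual solution} of \eqref{SDE} consists of a complete probability
space with a completed filtration $(\mathcal F_t)$, an
$(\mathcal F_t)$-Brownian motion $W$, and a continuous adapted process $X$ such
that, almost surely, for all $t\in[0,T]$,
\begin{equation}\label{virtual}
\varphi(t,X_t)=\varphi(0,x_0)+\mu\int_0^tu(s,X_s)\,\dd s
+\int_0^t\sigma(s,X_s)\,\dd W_s .
\end{equation}
\end{definition}

We call a drift in $\cB$ \emph{regular} if it is a bounded Borel function which
is Lipschitz in space, uniformly in time. In this case \eqref{SDE} has a unique
strong solution.

\begin{proposition}\label{classical}
If $b$ is regular, the strong solution of \eqref{SDE} satisfies
\eqref{virtual} for every $\lambda>0$, admissible or not.
\end{proposition}

\begin{proof}
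By \eqref{shift} and \eqref{mild}, $u=G_0h$ with $h=b\cdot\nabla u+b-\mu u$.
By the last assertion of Lemma \ref{product}, $h$ is a bounded Borel function,
continuous in space. For $\varepsilon>0$ the function
$u^\varepsilon=P_\varepsilon u=G_0P_\varepsilon h$ has bounded and jointly
continuous space derivatives, and
\[
u^\varepsilon(t,x)=\int_t^T\big(\tfrac12\Delta u^\varepsilon
+P_\varepsilon h\big)(s,x)\,\dd s .
\]
The integrand is bounded and continuous in $x$, which is all that the usual
proof of It\^o's formula requires of the time derivative. Hence
\[
\dd u^\varepsilon(t,X_t)=(b\cdot\nabla u^\varepsilon-P_\varepsilon h)(t,X_t)\,
\dd t+\nabla u^\varepsilon(t,X_t)\,\dd W_t .
\]
As $\varepsilon\to0$, the functions $u^\varepsilon$, $\nabla u^\varepsilon$,
$P_\varepsilon h$ converge boundedly and pointwise to $u$, $\nabla u$, $h$.
Thus $\dd u(t,X_t)=(\mu u-b)(t,X_t)\,\dd t+\nabla u(t,X_t)\,\dd W_t$. Adding
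\eqref{SDE} gives \eqref{virtual}.
\end{proof}

\subsection{Uniqueness of the virtual solution}

\begin{proposition}\label{unique}
If $\lambda$ is admissible, any two virtual solutions $X$ and $X'$ of
\eqref{SDE} have the same law.
\end{proposition}

\begin{proof}
Put $Y_t=\varphi(t,X_t)$ and $Y'_t=\varphi(t,X'_t)$. Since $X_t=\psi(t,Y_t)$
and $X'_t=\psi(t,Y'_t)$, it suffices to show that $Y$ and $Y'$ have the same
law. By \eqref{virtual}, both are It\^o processes starting from
$\varphi(0,x_0)$, with drift and diffusion matrix
\[
c(s,y)=\mu\,u(s,\psi(s,y)),\qquad a(s,y)=(\sigma\sigma^T)(s,\psi(s,y)).
\]
By Lemma \ref{inverse}, $c$ and $a$ are bounded and continuous,
$a\ge\kappa^{-2}\mathrm I_d$, and $|a(s,y)-a(s,z)|\le C|y-z|^\alpha$. We write
$a:\nabla^2=\sum_{i,j}a_{ij}\partial_i\partial_j$.

\textbf{Step 1} (a test function). Fix $t\in(0,T]$ and a continuous, compactly
supported $f:\R^d\to[-1,1]$. For $s<t$ let $g_{s,z}$ be the centred Gaussian
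density with covariance $\Sigma_{s,z}=\int_s^ta(\tau,z)\,\dd\tau$. Then
$\partial_sg_{s,z}=-\frac12a(s,z):\nabla^2g_{s,z}$. Since $\Sigma_{s,z}$ is
comparable to $(t-s)\mathrm I_d$,
\begin{equation}\label{gauss}
|\nabla^kg_{s,z}(\xi)|\le C(t-s)^{-(d+k)/2}
\exp\Big(-\frac{|\xi|^2}{C(t-s)}\Big),\qquad k=0,1,2 .
\end{equation}
The function
\[
F(s,y)=\int_{\R^d}g_{s,z}(y-z)f(z)\,\dd z
\]
is bounded and of class $C^{1,2}$ on $[0,t)\times\R^d$, and
$|\nabla F|\le C(t-s)^{-1/2}$. Moreover $F(s,y)\to f(y_0)$ as
$(s,y)\to(t,y_0)$. To see this, substitute $z=y-\sqrt{t-s}\,\xi$, note that
$\Sigma_{s,z}/(t-s)\to a(t,y_0)$ for each $\xi$, and use dominated convergence.

Let $R=\partial_sF+\frac12a:\nabla^2F+c\cdot\nabla F$. Then
\[
R(s,y)=\frac12\int_{\R^d}\big(a(s,y)-a(s,z)\big):\nabla^2g_{s,z}(y-z)\,f(z)\,
\dd z+(c\cdot\nabla F)(s,y).
\]
By \eqref{gauss} and the H\"older continuity of $a$,
\begin{equation}\label{remainder}
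|R(s,y)|\le C(t-s)^{\alpha/2-1},
\end{equation}
with $C$ independent of $t$ and $f$.

\textbf{Step 2} (comparison of the laws). Let $0=t_0<\dots<t_k<T$, and suppose
that $(Y_{t_0},\dots,Y_{t_k})$ and $(Y'_{t_0},\dots,Y'_{t_k})$ have the same
law. This is true for $k=0$. Fix a Borel set $U\subset(\R^d)^{k+1}$, and for
$s\in[t_k,T]$ define a signed measure on $\R^d$ by
\[
\pi_s=\mathbb P\big((Y_{t_0},\dots,Y_{t_k})\in U,\ Y_s\in\cdot\,\big)
-\mathbb P'\big((Y'_{t_0},\dots,Y'_{t_k})\in U,\ Y'_s\in\cdot\,\big).
\]
Then $\pi_{t_k}=0$. For $t_k<t'<t$ apply It\^o's formula to $F(s,Y_s)$ and
$F(s,Y'_s)$ on $[t_k,t']$. Take expectations on the two events defined by $U$,
which are known at time $t_k$, subtract, and let $t'\uparrow t$. By Step 1 and
dominated convergence,
\[
\int f\,\dd\pi_t=\int_{t_k}^t\Big(\int R(s,\cdot)\,\dd\pi_s\Big)\dd s .
\]
For $\rho>0$ put $N=\sup_se^{-\rho s}\|\pi_s\|_{TV}\le2$. By \eqref{remainder},
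\[
e^{-\rho t}\Big|\int f\,\dd\pi_t\Big|\le
CN\int_{t_k}^te^{-\rho(t-s)}(t-s)^{\alpha/2-1}\,\dd s\le C\rho^{-\alpha/2}N .
\]
Taking the supremum over $f$ and $t$ gives $N\le C\rho^{-\alpha/2}N$, so $N=0$
when $\rho$ is large. Thus $\pi_t=0$ for all $t\ge t_k$ and all $U$, and the
equality of laws extends to any further time $t_{k+1}$. By induction, $Y$ and
$Y'$ have the same finite-dimensional distributions.
\end{proof}

\subsection{Existence, as a limit of classical solutions}

\begin{theorem}\label{main}
Let Assumption \ref{ass} hold, let $\lambda$ be admissible and let
$x_0\in\R^d$.
\begin{itemize}
\item[(i)] Equation \eqref{SDE} has a virtual solution $X$. Its law is unique
and does not depend on $\lambda$.
\item[(ii)] Let $b_n$ be regular drifts such that $b_n\to b$ in $\cB$, and let
$B$ be a Brownian motion. Then the strong solutions of
\[
\dd X^n_t=b_n(t,X^n_t)\,\dd t+\dd B_t,\qquad X^n_0=x_0,
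\]
converge in law to $X$ in $C([0,T];\R^d)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take any sequence $(b_n)$ as in (ii). Such sequences exist by density. Let
$u_n,\varphi_n,\sigma_n$ correspond to $b_n$ and to the given $\lambda$. By
Theorem \ref{thmPDE} (ii),
\[
\varepsilon_n:=\sup_{[0,T]\times\R^d}\big(|u_n-u|+|\sigma_n-\sigma|\big)\to0 .
\]
By Proposition \ref{classical},
\begin{equation}\label{virtualn}
Y^n_t:=\varphi_n(t,X^n_t)=\varphi_n(0,x_0)+\mu\int_0^tu_n(s,X^n_s)\,\dd s
+\int_0^t\sigma_n(s,X^n_s)\,\dd B_s .
\end{equation}

\textbf{Step 1} (compactness). The initial values and the integrands in
\eqref{virtualn} are bounded uniformly in $n$. The Burkholder--Davis--Gundy
inequality gives $\E|Y^n_t-Y^n_s|^4\le C|t-s|^2$, so the laws of $(Y^n,B)$ are
tight by Kolmogorov's criterion \cite[Problem 2.4.11]{KS}. Every subsequence
therefore has a further subsequence along which $(Y^n,B)$ converges in law to
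some pair $(Y,W)$. Now
\[
|X^n_t-\psi(t,Y^n_t)|=\big|\psi(t,\varphi(t,X^n_t))
-\psi(t,\varphi_n(t,X^n_t))\big|\le\kappa\varepsilon_n,
\]
and $\psi$ acts continuously on paths. Hence, along this subsequence, $(X^n,B)$
converges in law to $(X,W)$, where $X_t=\psi(t,Y_t)$. The independence of
$B_t-B_s$ from the path of $(X^n,B)$ up to time $s$ passes to the limit. So $W$
is a Brownian motion for the completed filtration generated by $(X,W)$.

\textbf{Step 2} (the limit is a virtual solution). Fix $t\in[0,T]$ and an
integer $k\ge1$, and write $[s]=\lfloor ks\rfloor/k$. For continuous paths $\xi$
and $w$ put
\begin{align*}
D_k(\xi,w)&=\varphi(t,\xi_t)-\varphi(0,x_0)-\mu\int_0^tu(s,\xi_s)\,\dd s
-\int_0^t\sigma([s],\xi_{[s]})\,\dd w_s,\\
V_k(\xi)&=\int_0^t\big|\sigma(s,\xi_s)-\sigma([s],\xi_{[s]})\big|^2\,\dd s,
\end{align*}
where $V_k$ uses the Hilbert--Schmidt norm. The integral against $w$ is a
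finite sum, so both functionals are continuous, and $V_k$ is bounded.
Subtracting \eqref{virtualn} and using the It\^o isometry, we get
\[
\big(\E|D_k(X^n,B)|^2\big)^{1/2}\le\big(\E V_k(X^n)\big)^{1/2}+C\varepsilon_n .
\]
The expectation of a nonnegative continuous functional is lower semicontinuous
under convergence in law. Therefore
\[
\E|D_k(X,W)|^2\le\E V_k(X).
\]
As $k\to\infty$, the right-hand side tends to zero by dominated convergence.
By the isometry again, $D_k(X,W)$ tends in $L^2$ to the difference of the two
sides of \eqref{virtual}. Thus \eqref{virtual} holds almost surely for each
$t$, and by continuity for all $t$ at once.

\textbf{Step 3} (conclusion). Step 2 proves existence and Proposition
\ref{unique} proves uniqueness in law. All limit points in Step 1 thus give
the same law for $X$, so the whole sequence $(X^n)$ converges. The processes
$X^n$ do not involve $\lambda$, hence neither does the law of their limit.
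\end{proof}

By Remark \ref{covers} and Lemma \ref{inverse}, Theorem \ref{main} contains
\cite[Theorem 28 and Proposition 29]{FIR}. Indeed, the approximating drifts
there belong to $C([0,T];C^1_b)$ and converge in the space \eqref{FIRhyp}, so
they are regular and converge in $\cB$. Part (ii) also applies, under
\eqref{FIRhyp}, to the spatial mollifications $b_n(t)=b(t)*n^d\phi(n\,\cdot)$,
where $\phi$ is a Schwartz function of integral one. These are regular, and
they converge in $\cB$ by dominated convergence.

\end{document}
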